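\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\R{\mathcal R}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\zz{\mathbf z}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A Fine and Wilf theorem for primitive morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive morphic word is a morphic image of a fixed point of a primitive morphism.
Durand characterized these words by the finiteness of their sets of derivated words and deduced that their equality is decidable.
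We consider two such words given by morphisms on at most $n$ letters with images of length at most $2^n$.
We prove that they are equal as soon as they share a prefix of length $2^{n^c}$, where $c$ is an absolute constant.
If the dominant eigenvalues are multiplicatively independent, then a common factor of this length forces both words to be periodic, which is a quantitative form of Cobham's theorem.
We bound the period of a periodic word in the same way.
Exponential bounds are necessary in all three results.
It follows that equality and periodicity of primitive morphic words are decidable in polynomial time.
\newline

\noindent \textit{2020MSC:} 68R15, 68Q45, 11B85
\end{abstract}

\maketitle

\section{Introduction}

Primitive morphic words are the words $f(\uu)$, where $f$ is a morphism and $\uu$ is a fixed point of a primitive morphism $\sigma$.
They include the periodic words and the words of Fibonacci, Thue--Morse and Rudin--Shapiro; in fact they are exactly the uniformly recurrent morphic words \cite{Du13}.
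One word arises from infinitely many pairs $(f,\sigma)$, and a basic problem is to recognize when two pairs define the same word.

For periodic words the answer is the theorem of Fine and Wilf \cite{FW}: two words with periods $P$ and $P'$ are equal if they share a prefix of length $P+P'-\gcd(P,P')$.
For fixed points of morphisms, equality was shown to be decidable by \v{C}ul\'{\i}k and Harju \cite{CH}, and Honkala \cite{Ho} gave a simpler test for primitive morphisms.
Durand \cite{Du12} proved that equality and periodicity of primitive morphic words are decidable, with the outer morphism $f$ allowed.

Durand's method rests on derivated words.
The occurrences of a prefix $w$ cut a uniformly recurrent word into return words, and the derivated word records the order in which these follow each other.
A word is primitive morphic if and only if it has finitely many derivated words \cite{Du98a}, so a comparison of two words along their derivated words eventually repeats itself.
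Klouda, Medkov\'a, Pelantov\'a and Starosta \cite{KMPS} made this finiteness explicit for fixed points of Sturmian morphisms: they list the derivated words and bound their number sharply.
The list can be long.
By their count, the fixed point of $0\mapsto 0^m10$, $1\mapsto 0^m1$ has $m+1$ derivated words for $m\geq2$, although the morphism can be described by $O(\log m)$ concatenations.

Cobham's theorem \cite{Co} gives a necessary condition for equality.
In the form proved by Durand \cite{Du98b,Du11}, it says that an aperiodic word cannot come from two morphisms with multiplicatively independent dominant eigenvalues.
Versions for sets of factors are found in \cite{Fa,HZ,BKK}.
For automatic words, Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} bounded the length of a common prefix.

In this article we prove an analogue of the theorem of Fine and Wilf for all primitive morphic words.
Suppose that the morphisms act on at most $n$ letters and their images have length at most $2^n$.
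The main result, Theorem~\ref{thm:FW}, says that two distinct words differ within their first $2^{n^c}$ letters, where $c$ is an absolute constant.
Theorem~\ref{thm:cobham} bounds common factors in the same way when the eigenvalues are independent and the words are aperiodic.
Theorem~\ref{thm:period} bounds the period of a periodic word.
No injectivity, recognizability or Pisot condition is assumed.

Prefixes of this length have grammars of polynomial size.
Hence both problems solved in \cite{Du12} are decidable in polynomial time, even when the alphabets are part of the input; see Theorem~\ref{thm:algo}.
To our knowledge, neither the singly exponential bounds nor polynomial algorithms were known for this class of words.

The proof looks at only polynomially many derivated words and does not wait for one of them to repeat.
In Section~\ref{sec:matrices} we attach to each prefix a vector space which counts return words on both sides; the counting matrices are of the kind used in \cite{Du98b}.
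In Section~\ref{sec:eigen} we use heights of algebraic numbers to find real weights on the return words that both morphisms multiply by a constant.
In Section~\ref{sec:prefix} these weights turn the two derivated words into series whose difference satisfies a Mahler equation of small order.
Section~\ref{sec:algo} treats periodic words and algorithms, and the last section lists what remains open.

\section{Preliminaries}

Infinite words are written in bold and indexed from $0$.
We write $\uu_{[0,i)}$ for the prefix of length $i$ of $\uu$.
A word \emph{has period} $P\geq1$ if any two of its letters at distance $P$ are equal.
An infinite word is \emph{periodic} if it has a period, and \emph{aperiodic} otherwise.

The \emph{incidence matrix} $M_\sigma$ of a morphism $\sigma$ has in row $b$ and column $a$ the number of letters $b$ in $\sigma(a)$.
A row vector $t$ indexed by letters is extended additively to words, so that $tM_\sigma=t\circ\sigma$.
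The morphism is \emph{primitive} if some power of $M_\sigma$ is positive.
In that case $M_\sigma$ has a simple \emph{dominant eigenvalue} $\lambda_\sigma$, strictly larger than the modulus of any other eigenvalue, with positive left and right eigenvectors.
A positive left eigenvector is called a \emph{Perron vector}.
Two numbers greater than $1$ are \emph{multiplicatively independent} if no power of one, with positive integer exponent, equals such a power of the other.

All constants implied by the symbol $O$ are absolute.

\subsection{Derivated words}

Let $w$ be a nonempty factor of a uniformly recurrent word $\xx$.
A nonempty word $r$ is a \emph{return word} to $w$ if $rw$ is a factor of $\xx$ in which $w$ occurs as a prefix, as a suffix, and nowhere else.
We regard the finite set $\R_w$ of return words as an alphabet, and denote by $\Theta_w$ the morphism sending each of its letters to the corresponding word.

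For distinct $r,r'\in\R_w$, neither of the words $rw$, $r'w$ is a prefix of the other.
If $\zz$ is an infinite word over $\R_w$ with first letter $r$, then $\Theta_w(\zz)$ begins with $rw$.
Hence $\Theta_w$ is injective on infinite words.
When $w$ is a prefix of $\xx$, the \emph{derivated word} $d_\xx(w)$ is the unique word with $\Theta_w(d_\xx(w))=\xx$.

\subsection{Primitive morphic words}

\begin{defi}
A \emph{presentation} of an infinite word $\xx$ is a triple $(f,\sigma,a_0)$ with the following properties:
$\sigma\colon\A^*\to\A^*$ is a primitive morphism, $\sigma(a_0)\in a_0\A^+$, $f\colon\A^*\to\C^*$ is a morphism, and $\xx=f(\uu)$, where $\uu$ is the fixed point of $\sigma$ starting with $a_0$.

The presentation has \emph{size} $n\geq2$ if $\#\A\leq n$ and all words $\sigma(a)$, $f(a)$ have length at most $2^n$.
It is \emph{normal} if $f$ erases no letter and every $\sigma(a)$ starts with $a_0$, contains all letters and has length at least $2$.
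\end{defi}

The next two lemmas are quantitative forms of standard facts, see \cite{DHS,DL}.

\begin{lem}\label{lem:normal}
A word with a presentation of size $n$ has a normal presentation of size $5n^3$ whose dominant eigenvalue is a power of the original one.
\end{lem}

\begin{proof}
Let $\uu=u_0u_1\cdots$ be the fixed point and $\A_2$ the set of its factors of length $2$.
The sets of factors of length $2$ of the words $\sigma^i(a_0)$, $i\geq1$, form an increasing sequence in which each term determines the next.
Thus $\sigma^{n^2}(a_0)$ contains all of $\A_2$.
By Wielandt's bound $M_\sigma^{n^2}$ is positive, so every $\sigma^{2n^2}(a)$ contains all of $\A_2$.

Put $\rho=\sigma^{4n^2}$ and write $\rho(a)=s_as'_a$, where $s'_a$ starts at the first occurrence of $u_0u_1$.
The word $s_{u_0}$ is empty.
Every $s'_a$ contains all of $\A_2$, because $\rho(a)$ begins with two words of the form $\sigma^{2n^2}(b)$.
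For $ab\in\A_2$ put $\gamma(ab)=s'_as_b$.
Let $\hat\sigma(ab)\in\A_2^*$ be the list of consecutive factors of length $2$ of the word $\gamma(ab)u_0$, which is a factor of $\rho(ab)$.

The word $\hat\uu=(u_iu_{i+1})_{i\geq0}$ satisfies $\gamma(\hat\uu)=\rho(\uu)=\uu$, and hence $\hat\sigma(\hat\uu)=\hat\uu$.
With $\hat f(ab)=f(\rho(a))$, the triple $(\hat f,\hat\sigma,u_0u_1)$ is a normal presentation of $\xx$ of the stated size.
Finally $\gamma\hat\sigma=\rho\gamma$.
If $t$ is a Perron vector of $\rho$, then $t\circ\gamma$ is therefore a Perron vector of $\hat\sigma$ with the same eigenvalue.
\end{proof}

For a normal presentation of size $n$ we put
\[
L=2^n,\qquad K=L^6,\qquad f_k=f\sigma^k,\qquad m_k=|f_k(a_0)|.
\]
The words $f_k(a)$ are the \emph{blocks of level} $k$, and $\xx=f_k(\uu)$ is a concatenation of them.
For $k\geq1$, each block of level $k$ begins with $f_{k-1}(a_0)$.
It consists of at least $2$ and at most $L$ blocks of level $k-1$, and all of these blocks appear in it.
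Consequently, for all letters $a,b$ and all $j,k\geq0$,
\begin{equation}\label{eq:growth}
|f_k(a)|\leq L\,|f_k(b)|\qquad\text{and}\qquad 2^jm_k/L\leq m_{k+j}\leq L^{j+1}m_k .
\end{equation}
For the same reason, the ratio of two entries of a Perron vector is at most $L$.
Moreover $2\leq\lambda_\sigma\leq L$.

\begin{lem}\label{lem:LR}
Let $\xx$ have a normal presentation of size $n$.
\begin{enumerate}[(i)]
\item Every factor of length $Km$ contains all factors of length $m$.
In particular, $|r|\leq K|w|$ for every return word $r$ to a factor $w$.
\item If a factor of length at least $2KP$ has period $P$, then $\xx$ has period $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be least with $m_k\geq m$; then $m_k\leq L^2m$.
A factor of length $m$ occurs in $f_{k+1}(a)f_k(a_0)$ for some letter $a$.
This word occurs in any two consecutive blocks of level $k+2$.
These blocks have length at most $L^3m_k\leq L^5m$, and $3L^5\leq K$.
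This proves (i).
In (ii), the given factor contains all factors of length $P+1$ by (i).
\end{proof}

\subsection{Heights}

We denote by $h(\alpha)$ the absolute logarithmic Weil height of an algebraic number, see \cite[Chapter 1]{BG}.
For nonzero $\alpha,\beta$ and an integer $j$, we have $h(\alpha\beta)\leq h(\alpha)+h(\beta)$ and $h(\alpha^j)=|j|\,h(\alpha)$.
An algebraic integer whose conjugates all have modulus at most $L$ has height at most $\log L$.

The height $h(Y)$ of a matrix is the affine height of the tuple of its entries.
It bounds the height of each entry, and the height of a concatenation of tuples is at most the sum of their heights.
Suppose that the entries of $Y'$ are polynomials in the entries of $Y$, of degree at most $e$, with integer coefficients whose absolute values sum to at most $S$.
Then $h(Y')\leq e\,h(Y)+\log S$.
Together with Cramer's rule this gives the following fact.

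\begin{lem}\label{lem:heights}
Let $Y$ and $Y'$ have at most $n$ rows and columns and height at most $h_0\geq1$.
Then the following matrices, when defined, have height at most $n^{O(1)}h_0$:
$YY'$, $Y^{-1}$, $Y^j$ for $0\leq j\leq n$, the reduced row echelon form of $Y$, and a suitable basis of the left kernel of $Y$.
\end{lem}

We also need a weak form of Dobrowolski's theorem.

\begin{thm}[\cite{Do}]\label{thm:dobro}
There is an absolute constant $c_0\in(0,1]$ with the following property.
A nonzero algebraic number of degree at most $D$ and height less than $c_0/D^2$ is a root of unity.
\end{thm}

\section{Return words of words with common factors}\label{sec:matrices}

From now on $(f,\sigma,a_0)$ and $(g,\tau,b_0)$ are normal presentations of size $n$ of words $\xx=f(\uu)$ and $\yy=g(\vv)$.
Their alphabets $\A$ and $\B$ are disjoint and $\#\A+\#\B\leq n$.
By Lemma~\ref{lem:normal}, we can always arrange this after replacing $n$ by $10n^3$.
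That replacement does not affect bounds of the form $2^{n^{O(1)}}$.
We write $g_l=g\tau^l$.

\begin{defi}
The words $\xx$ and $\yy$ are \emph{$N$-close} if they have the same factors of length at most $N$ and $\xx$ has no period smaller than $N$.
\end{defi}

\begin{lem}\label{lem:dichotomy}
Let $\xx$ and $\yy$ have a common factor of length $KN$.
Then either they are $N$-close, or they have a common period $P<N$ and the same factors.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:LR}, they have the same factors of length at most $N$.
Whether a word has a given period $P<N$ depends only on these factors.
If it has, then they determine all its other factors.
\end{proof}

For the rest of this section $\xx$ and $\yy$ are $N$-close.
We consider only nonempty prefixes $w$ of $\xx$ with $2K|w|\leq N$.
By Lemma~\ref{lem:LR}, the set $\R_w$ is the same in $\xx$ and in $\yy$, and
\begin{equation}\label{eq:returns}
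\frac{|w|}{2K}<|r|\leq K|w|\qquad\text{for all }r\in\R_w .
\end{equation}
Indeed, $rw$ has period $|r|$, so a shorter return word would give a period of $\xx$ smaller than $N$.

Call a level $k\geq1$ \emph{admissible} for $w$ if $|f_{k-1}(a_0)|\geq2K|w|$.
Every block of level $k$ in $\xx$ is followed by $f_{k-1}(a_0)$, and $|rw|\leq2K|w|$.
Thus the number of occurrences of $rw$ which start in a block $f_k(a)$ depends only on $r$ and $a$.
Let $C_k(w)$ be the matrix of these numbers, with rows indexed by $\R_w$ and columns by $\A$.
Admissible levels $l$ and matrices $C'_l(w)$ are defined in the same way from the blocks $g_l(b)$ of $\yy$.

\begin{lem}\label{lem:matrices}
Let $k$ and $l$ be admissible for $w$.
\begin{enumerate}[(i)]
\item $C_{k+1}(w)=C_k(w)M_\sigma$ and $C'_{l+1}(w)=C'_l(w)M_\tau$.
\item The row vector $(|r|)_{r\in\R_w}$ is mapped by $C_k(w)$ to $(|f_k(a)|)_{a\in\A}$ and by $C'_l(w)$ to $(|g_l(b)|)_{b\in\B}$.
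\item Let $k$ and $l$ be admissible for a longer prefix $w'$ as well.
Let $T$ be the matrix whose entry in row $r\in\R_w$ and column $r'\in\R_{w'}$ is the number of occurrences of $rw$ in $r'w$.
Then $C_k(w)=TC_k(w')$ and $C'_l(w)=TC'_l(w')$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows by cutting a block into blocks of the previous level.

Consider the bi-infinite periodic word $\cdots f_k(a)f_k(a)\cdots$.
In it, too, each block is followed by $f_{k-1}(a_0)$, so its factors of length at most $2K|w|$ are factors of $\xx$.
By Lemma~\ref{lem:LR}, the occurrences of $w$ cut it into words from $\R_w$.
Column $a$ of $C_k(w)$ counts these words in one period, which gives (ii).
The factorization at the occurrences of $w$ refines the one at the occurrences of $w'$, and it cuts $r'$ as described by $T$.
This gives (iii).
The same argument applies to the blocks $g_l(b)$.
\end{proof}

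Let $k(w)$ be $n$ plus the least admissible level of $\xx$, and define $l(w)$ likewise for $\yy$.
Put $H=4K^2L^{n+4}$, so that $\log H=O(n^2)$.
By \eqref{eq:growth}, the blocks of these two levels have lengths between $2K|w|$ and $H|w|/(2K)$.
By \eqref{eq:returns} and Lemma~\ref{lem:matrices}(ii), all column sums of the matrix
\[
\Gamma(w)=\bigl(\,C_{k(w)}(w)\ \big|\ C'_{l(w)}(w)\,\bigr)
\]
are at most $H$.
This bound does not depend on $w$.

Let $V(w)\subset\mathbb C^{\A\cup\B}$ be the row space of $\Gamma(w)$.
We denote by $D_{k,l}$ the block diagonal matrix $M_\sigma^k\oplus M_\tau^l$ and by $U$ the row space of $D_{n,n}$.
The space $U$ is the sum of the generalized left eigenspaces of $M_\sigma$ and $M_\tau$ for nonzero eigenvalues.
Hence every $D_{k,l}$ acts bijectively on $U$.
By Lemma~\ref{lem:matrices}(i) and the choice of levels, $V(w)\subset U$.

\begin{lem}\label{lem:stable}
Let $G\geq2(\log_2H+n)$ be an integer with $2K\cdot2^{nG}\leq N$.
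There are prefixes $w,w'$ of length at most $2^{nG}$ and integers $k,l\in[G/(2n),2G]$ such that $V(w)D_{k,l}=V(w')$.
\end{lem}

\begin{proof}
For $0\leq i\leq n$ let $w_i$ be the prefix of length $2^{iG}$.
Take $w=w_i$ and $w'=w_{i+1}$, and put $k=k(w')-k(w)$ and $l=l(w')-l(w)$.
Lemma~\ref{lem:matrices} gives $\Gamma(w)D_{k,l}=T\,\Gamma(w')$, and so $V(w)D_{k,l}\subset V(w')$.
The $n+1$ numbers $\dim V(w_i)$ are therefore nondecreasing.
They lie between $1$ and $n$, so for some $i$ the inclusion is an equality.

The ratio $m_{k(w')}/m_{k(w)}$ lies between $2^G/H$ and $2^GH$.
By \eqref{eq:growth}, we get $L^{k+1}\geq2^G/H$ and $2^k\leq2^GHL$.
This gives the bounds on $k$, and those on $l$ follow in the same way.
\end{proof}

\section{Dominant eigenvalues of words with common factors}\label{sec:eigen}

\begin{thm}\label{thm:cobham}
There is an absolute constant $c$ with the following property.
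Let $\xx$ and $\yy$ have presentations of size $n$ with multiplicatively independent dominant eigenvalues.
If they have a common factor of length $2^{n^c}$, then they are periodic and have the same factors.
\end{thm}

The theorem is an immediate consequence of Lemmas~\ref{lem:normal} and~\ref{lem:dichotomy} and Item (i) of the next proposition.
Item (ii) is used in the following sections.

\begin{prop}\label{prop:weights}
There is an absolute constant $c_1$ such that the following holds whenever $\xx$ and $\yy$ are $N$-close with $N=2^{n^{c_1}}$.
\begin{enumerate}[(i)]
\item $\lambda_\sigma^p=\lambda_\tau^q$ for some positive integers $p,q\leq n^{O(1)}$.
\item There are a prefix $w$ of $\xx$ with $2K|w|\leq N$, admissible levels $k,l\leq n^{O(1)}$ and a positive real row vector $\ell$ indexed by $\R_w$, such that $\ell C_k(w)$ and $\ell C'_l(w)$ are Perron vectors of $\sigma$ and $\tau$, respectively.
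\end{enumerate}
\end{prop}

\begin{example}
The Fibonacci word is fixed by $\sigma\colon0\mapsto010$, $1\mapsto01$.
The return words to $0$ are $01$ and $0$, and we have $\sigma(0)=(01)(0)$ and $\sigma(1)=(01)$.
Give these return words the weights $\phi=(1+\sqrt5)/2$ and $1$.
Then $\sigma(0)$ and $\sigma(1)$ have weights $\phi^2$ and $\phi$, which form a Perron vector.
Their lengths $3$ and $2$ do not.
The proposition says that one choice of weights works for both presentations at once.
\end{example}

We first show that a space which has small generators both before and after the action of $D_{k,l}$ splits according to the eigenvalues.
Fix a basis $e_1,\dots,e_s$ of $U$ as follows.
For each nonzero eigenvalue $\alpha$ of $M_\sigma$, take the basis of the left kernel of $(M_\sigma-\alpha)^n$ given by Lemma~\ref{lem:heights}, extended by zeros on $\B$.
Do the same for each nonzero eigenvalue $\beta$ of $M_\tau$.
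All these eigenvalues have height at most $\log L\leq n$, so the basis has height $n^{O(1)}$.
Given $k$ and $l$, put $\delta_j=\alpha^k$ if $e_j$ belongs to $\alpha$, and $\delta_j=\beta^l$ if $e_j$ belongs to $\beta$.

\begin{lem}\label{lem:split}
There is an absolute constant $c_2$ with the following property.
Let $V,V'\subset U$ be spanned by integer vectors with entries of modulus at most $H$.
Suppose that $VD_{k,l}=V'$ with $k,l\geq1$.
Then $V$ has a basis of vectors of the form $e_i+\sum_{j\neq i}E_{ij}e_j$, where
\[
h(\delta_j/\delta_i)\leq n^{c_2}\log(k+l)\qquad\text{whenever }E_{ij}\neq0 .
\]
\end{lem}

\begin{proof}
We use coordinates with respect to $e_1,\dots,e_s$.
By Lemma~\ref{lem:heights}, the spaces $V$ and $V'$ have bases of height $n^{O(1)}$ in these coordinates.
On the generalized eigenspace of $\alpha$, the matrix $M_\sigma$ acts as $\alpha(I+J)$, where $J$ is nilpotent of height $n^{O(1)}$.
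Its $k$-th power is
\[
\alpha^k\sum_{i<n}\binom ki J^i .
\]
The same holds for $M_\tau$.
Thus $D_{k,l}$ acts on $U$ as $\Delta Y$, where $\Delta=\operatorname{diag}(\delta_j)$ and $Y$ is unipotent with $h(Y)\leq n^{O(1)}\log(k+l)$.

It follows that $V\Delta=V'Y^{-1}$.
Hence the reduced row echelon bases $E$ of $V$ and $E'$ of $V\Delta$ both have height at most $n^{O(1)}\log(k+l)$.
Multiplying columns by nonzero numbers does not change the pivot columns.
If we index each row by its pivot column, then $E'_{ij}=E_{ij}\delta_j/\delta_i$.
For $E_{ij}\neq0$ we obtain $h(\delta_j/\delta_i)\leq h(E)+h(E')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Put $\varepsilon=c_0/n^4$ and $Q=\lceil5n/\varepsilon\rceil$.
Let $G$ be a power of $n$, with an absolute exponent so large that $G\geq2(\log_2H+n)$ and
\begin{equation}\label{eq:G}
\frac{G}{2n}\geq\frac{2Qh_1}{\varepsilon},\qquad\text{where }h_1=n^{c_2}\log(4G).
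\end{equation}
Every word used below has length at most $2^{n^{O(1)}}$, with a constant that does not depend on $c_1$.
We choose $c_1$ so that $N$ exceeds $2K$ times all these lengths.
Let $w,w',k,l$ be given by Lemma~\ref{lem:stable}, and put $V=V(w)$.

\medskip\noindent\textbf{Step 1: the space $V$ splits.}
We use Dirichlet approximation to pass from a small height to a multiplicative relation, a familiar device, cf.\ \cite{LP}.
There are integers $p$ and $1\leq q\leq Q$ with $|pl-qk|\leq l/Q$.
Since $1/(4n)\leq k/l\leq4n$ and $Q>4n$, we have $1\leq p\leq4nQ+1$.
Define the \emph{rate} of $e_j$ to be $|\alpha|^p$ if $e_j$ belongs to an eigenvalue $\alpha$ of $M_\sigma$, and $|\beta|^q$ if it belongs to an eigenvalue $\beta$ of $M_\tau$.

We claim that $e_i$ and $e_j$ have the same rate whenever $h(\delta_j/\delta_i)\leq h_1$.
Suppose first that they belong to eigenvalues $\alpha,\alpha'$ of $M_\sigma$.
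Then $h(\alpha/\alpha')\leq h_1/k<\varepsilon$ by \eqref{eq:G}.
The degree of $\alpha/\alpha'$ is at most $n^2$, so it is a root of unity by Theorem~\ref{thm:dobro}.
Two eigenvalues of $M_\tau$ are treated in the same way.
In the mixed case, the identity
\[
(\alpha^p/\beta^q)^l=\alpha^{pl-qk}\,(\alpha^k/\beta^l)^q
\]
gives $h(\alpha^p/\beta^q)\leq n/Q+Qh_1/l<\varepsilon$.
So $\alpha^p/\beta^q$ is a root of unity as well, and the claim follows.

By Lemma~\ref{lem:split}, the space $V$ has a basis in which each vector involves only one rate.
Hence $V$ is stable under the coordinate projection onto the span of the $e_j$ of the largest rate.
This span is generated by the Perron vector of $\sigma$ if $\lambda_\sigma^p>\lambda_\tau^q$, by that of $\tau$ if $\lambda_\sigma^p<\lambda_\tau^q$, and by both if the two numbers are equal.

By Lemma~\ref{lem:matrices}(ii), the space $V$ contains a positive vector.
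Its components along both Perron vectors are positive, as one sees by pairing it with the positive right eigenvectors.
Its projection is therefore a nonzero vector $t=(t_\A\,|\,t_\B)\in V$ in which each part is a Perron vector or zero.
Both parts are nonzero if and only if $\lambda_\sigma^p=\lambda_\tau^q$.
We scale $t$ so that its largest entry is $1$.

\medskip\noindent\textbf{Step 2: both parts of $t$ are nonzero.}
Choose a basis of $V$ among the rows of the integer matrix $\Gamma(w)$.
Cramer's rule gives a real row vector $\ell_0$, indexed by $\R_w$, with $\ell_0\Gamma(w)=t$ and with all entries of modulus at most $H_1=n!\,H^n$.
For a common factor $W$ of $\xx$ and $\yy$ put
\[
S(W)=\sum_{r\in\R_w}\ell_0(r)\cdot(\text{number of occurrences of $rw$ in $W$}).
\]

Fix an occurrence of $W$ in $\xx$.
Let $W_\A\in\A^*$ list the blocks of level $k(w)$ which lie entirely inside it.
The number $t(W_\A)$ is the analogous sum over the occurrences of the words $rw$ that start in these blocks.
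No word $rw$ is longer than a block.
So the two sums differ only in occurrences which start in the two incomplete blocks or in the last complete one.
Define $W_\B$ in the same way from an occurrence in $\yy$.
Since the column sums of $\Gamma(w)$ are at most $H$, we obtain
\begin{equation}\label{eq:S}
|S(W)-t(W_\A)|\leq3HH_1,\qquad|S(W)-t(W_\B)|\leq3HH_1 .
\end{equation}

Suppose that the entry $1$ of $t$ lies in $t_\A$; the other case is symmetric.
Then $t(a)\geq1/L$ for all $a\in\A$.
Moreover $|W_\A|\geq|W|/(H|w|)-2$.
Put $H_2=LH(6HH_1+3)$.
The first inequality in \eqref{eq:S} gives
\begin{equation}\label{eq:positive}
S(W)>3HH_1\qquad\text{whenever }H_2|w|\leq|W|\leq N .
\end{equation}
The second one then gives $t(W_\B)>0$.
Thus $t_\B\neq0$, and (i) is proved.

\medskip\noindent\textbf{Step 3: positive weights.}
Let $\tilde w$ be the prefix of $\xx$ of length $2KH_2|w|$.
For $r\in\R_{\tilde w}$ put $\ell(r)=S(rw)$.
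By \eqref{eq:returns} and \eqref{eq:positive}, the vector $\ell$ is positive.
It equals $\ell_0T$, where $T$ is the matrix of Lemma~\ref{lem:matrices}(iii) for $w$ and $\tilde w$.
With $\tilde k=k(\tilde w)$ we get
\[
\ell\,C_{\tilde k}(\tilde w)=\ell_0\,C_{\tilde k}(w)=t_\A M_\sigma^{\tilde k-k(w)},
\]
which is a Perron vector of $\sigma$.
The same computation applies to $\tau$ and the level $l(\tilde w)$.
Both levels are at most $n^{O(1)}$ by \eqref{eq:growth}.
So (ii) holds for the prefix $\tilde w$.
\end{proof}

\section{Bounds on the length of a common prefix}\label{sec:prefix}

\begin{thm}\label{thm:FW}
There is an absolute constant $c$ such that two words with presentations of size $n$ are equal whenever they have a common prefix of length $2^{n^c}$.
\end{thm}

We shall encode derivated words by series, in the spirit of the polynomial encoding of word equations in \cite{Sa}.
Let $\mathcal S$ be the ring of formal sums $F=\sum_ec_eX^e$ with integer coefficients and real exponents $e\geq0$, having finitely many terms below any given bound.
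For $F\neq0$, let $\ord F$ be the least exponent.
The order is additive on products, so $\mathcal S$ is an integral domain.
For every real $\theta>0$, the map $F(X)\mapsto F(X^\theta)$ is an automorphism of $\mathcal S$ which multiplies orders by $\theta$.

Let $\R$ be an alphabet with a positive weight vector $\ell$.
We identify its letters with distinct positive integers.
To a finite or infinite word $z=z_0z_1\cdots$ over $\R$ we assign the series
\[
[z]=\sum_iz_i\,X^{\ell(z_0\cdots z_{i-1})}.
\]
For a finite word $z$ we have $[zz']=[z]+X^{\ell(z)}[z']$.
If $\zz\neq\zz'$ are infinite words with longest common prefix $z$, then $\ord([\zz]-[\zz'])=\ell(z)$.

The next lemma adapts to real exponents the usual bound on the order of a solution of a Mahler equation, see for instance \cite{CDDM}.
It does not need primitivity.

\begin{lem}\label{lem:mahler}
Let $\#\Sigma\leq n$, and let $\rho\colon\Sigma^*\to\Sigma^*$ and $\mu\colon\Sigma^*\to\R^*$ be nonerasing morphisms.
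Suppose that $t=\ell\circ\mu$ satisfies $t\circ\rho=\theta t$ with $\theta\geq2$, and put $t_{\max}=\max_{a\in\Sigma}t(a)$.
Let $\uu$ and $\vv$ be infinite fixed points of $\rho$ with $\mu(\uu)\neq\mu(\vv)$.
Then the longest common prefix $z$ of $\mu(\uu)$ and $\mu(\vv)$ satisfies
\[
\ell(z)\leq n\,\theta^n\,t_{\max}.
\]
\end{lem}

\begin{proof}
Put $F=[\mu(\uu)]-[\mu(\vv)]$, so that $\ord F=\ell(z)$.
Let $Y$ be the column vector with entries
\[
Y_a=\sum_{i\colon u_i=a}X^{t(\uu_{[0,i)})}-\sum_{i\colon v_i=a}X^{t(\vv_{[0,i)})},\qquad a\in\Sigma .
\]
For $j\geq0$, let $P_j$ be the row vector with entries $[\mu\rho^j(a)](X^{\theta^{-j}})$.
Since $\ell(\mu\rho^j(a))=\theta^jt(a)$, these entries are finite sums with exponents in $[0,t_{\max}]$.
We have $\mu(\uu)=\mu\rho^j(\uu)$ and $\mu(\vv)=\mu\rho^j(\vv)$.
Cutting these words into images of letters gives
\[
F(X^{\theta^{-j}})=P_jY\qquad\text{for every }j\geq0 .
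\]

The $n+1$ vectors $P_0,\dots,P_n$ have at most $n$ entries, so they are linearly dependent.
By Cramer's rule there is a relation $\sum_jB_jP_j=0$ whose coefficients are not all zero and are, up to sign, minors of order at most $n$ or zero.
Their exponents lie in $[0,nt_{\max}]$.
Multiplying by $Y$, we obtain
\[
\sum_{j=0}^nB_j(X)\,F(X^{\theta^{-j}})=0 .
\]
Two nonzero terms of this sum must have the same order.
Thus for some $i<j\leq n$,
\[
(\theta^{-i}-\theta^{-j})\,\ell(z)=\ord B_j-\ord B_i\leq nt_{\max}.
\]
As $\theta\geq2$, we have $\theta^{-i}-\theta^{-j}\geq\theta^{-n}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FW}]
We take normal presentations as in Section~\ref{sec:matrices} and put $N=2^{n^{c_1}}$.
Suppose that $\xx\neq\yy$ have a common prefix of length $KN$.
We show that they differ within their first $2^{n^{O(1)}}$ letters.

The two words cannot have a common period $P<N$, since they would then be equal.
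By Lemma~\ref{lem:dichotomy} they are $N$-close.
Let $p,q,w,k,l,\ell$ be given by Proposition~\ref{prop:weights}.

The word $w$ is a prefix of both $\xx$ and $\yy$.
So every block $f_k(a)$ or $g_l(b)$ begins with $w$ and is followed by $w$.
It is therefore a concatenation of return words.
This defines a nonerasing morphism $\mu\colon(\A\cup\B)^*\to\R_w^*$ with
\[
\Theta_w\mu(a)=f_k(a)\ \text{ for }a\in\A,\qquad\Theta_w\mu(b)=g_l(b)\ \text{ for }b\in\B .
\]
Its incidence matrix is $(C_k(w)\,|\,C'_l(w))$.
The words $\mu(\uu)=d_\xx(w)$ and $\mu(\vv)=d_\yy(w)$ are distinct.
Let $z$ be their longest common prefix.

Let $\rho$ act as $\sigma^p$ on $\A$ and as $\tau^q$ on $\B$.
Then $\uu$ and $\vv$ are fixed by $\rho$.
By Proposition~\ref{prop:weights}, the vector $t=\ell\circ\mu$ satisfies $t\circ\rho=\theta t$, where
\[
2\leq\theta=\lambda_\sigma^p=\lambda_\tau^q\leq L^p .
\]
Lemma~\ref{lem:mahler} gives $\ell(z)\leq n\theta^nt_{\max}$.

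Suppose that $t_{\max}$ is attained on $\A$; the other case is symmetric.
Then $t(a)\geq t_{\max}/L$ for all $a\in\A$.
Hence $z$ is a prefix of $\mu(\uu_{[0,j)})$ for $j=nL^{pn+1}+1$, and so $|\Theta_w(z)|\leq jL^{k+1}$.

After the prefix $\Theta_w(z)$, the words $\xx$ and $\yy$ continue with $rw$ and $r'w$ for two distinct return words $r$ and $r'$.
Neither of these continuations is a prefix of the other.
Therefore $\xx$ and $\yy$ differ within their first $jL^{k+1}+2K|w|\leq2^{n^{O(1)}}$ letters.
\end{proof}

To count derivated words, as is done in \cite{KMPS}, one has to recognize when two of them coincide.
The next corollary gives a test for this which does not depend on the lengths of the prefixes.
Here return words are numbered in the order of their first occurrence.

\begin{coro}
There is an absolute constant $c$ with the following property.
Let $\xx$ and $\yy$ be aperiodic words with presentations of size $n$, and let $w$ and $w'$ be any nonempty prefixes of $\xx$ and $\yy$, respectively.
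If $d_\xx(w)$ and $d_\yy(w')$ have a common prefix of length $2^{n^c}$, then they are equal.
\end{coro}

\begin{proof}
Take a normal presentation of $\xx$.
The word $\xx$ is $N$-close to itself for every $N$, so Section~\ref{sec:matrices} applies to all its prefixes.
As in the previous proof, $d_\xx(w)=\mu(\uu)$, where $\mu$ has the incidence matrix $C_{k(w)}(w)$.
The column sums of this matrix are at most $H$.
Thus $d_\xx(w)$ has a presentation of size $n^{O(1)}$, and so has $d_\yy(w')$.
Apply Theorem~\ref{thm:FW}.
\end{proof}

\section{Periodic words and algorithms}\label{sec:algo}

\begin{thm}\label{thm:period}
There is an absolute constant $c$ such that a periodic word with a presentation of size $n$ has a period at most $2^{n^c}$.
\end{thm}

\begin{proof}
Take a normal presentation of $\xx$, and let $P$ be the least period.
We may assume $P\geq N=2^{n^{c_1}}$, so that $\xx$ is $N$-close to itself.
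We apply Proposition~\ref{prop:weights} to two copies of the presentation.
As in the proof of Theorem~\ref{thm:FW}, we get $w$, $k$, $\ell$ and a morphism $\mu$ with $\Theta_w\mu=f_k$, for which $t=\ell\circ\mu$ is a Perron vector of $\sigma$.
Write $\lambda=\lambda_\sigma$ and $\zz=\mu(\uu)$.
For $j\geq0$, let $Y_j$ be the row vector with entries
\[
Y_j(a)=\bigl([\mu\sigma^j(a)\,\zz]-[\zz]\bigr)(X^{\lambda^{-j}}),\qquad a\in\A .
\]
Since $\Theta_w$ is injective, $Y_j=0$ if and only if $f_{k+j}(a)\xx=\xx$ for all $a\in\A$.

This condition holds for large $j$.
Indeed, the factor $f_{k+j}(a)f_{k+j-1}(a_0)$ begins and ends with the prefix $f_{k+j-1}(a_0)$ of $\xx$.
Once this prefix has length at least $P$, it occurs only at multiples of $P$.
Then $f_{k+j}(a)$ is a power of $\xx_{[0,P)}$.

For finite words $z,z'$ we have
\[
[zz'\zz]-[\zz]=\bigl([z\zz]-[\zz]\bigr)+X^{\ell(z)}\bigl([z'\zz]-[\zz]\bigr).
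\]
Let $Z$ be the matrix whose entry in row $b$ and column $a$ is $\sum X^{t(s)}$, summed over all words $s$ such that $sb$ is a prefix of $\sigma(a)$.
The identity above gives $Y_{j+1}=\Psi(Y_j)$, where
\[
\Psi(Y)=(YZ)(X^{1/\lambda}).
\]
The map $\Psi$ acts on a space of dimension at most $n$ over the field of fractions of $\mathcal S$.
It is semilinear with respect to an automorphism of this field.
The kernels of its powers form an increasing chain of subspaces, which becomes constant as soon as two consecutive terms agree.
Since some power of $\Psi$ annihilates $Y_0$, so does $\Psi^n$.
Thus $f_{k+n}(a_0)\xx=\xx$, and $P\leq|f_{k+n}(a_0)|\leq2^{n^{O(1)}}$.
\end{proof}

A \emph{straight-line program} is a context-free grammar in Chomsky normal form that generates exactly one word.
For words given by such programs, the following tasks take polynomial time \cite{Pl,Li}:
computing lengths, extracting the factor between two positions written in binary, testing equality, and finding the first occurrence of one word in another.

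\begin{thm}\label{thm:algo}
Let presentations of $\xx$ and $\yy$ be given, with the images of letters written out or described by straight-line programs.
In time polynomial in the length of the input one can
\begin{enumerate}[(i)]
\item decide whether $\xx=\yy$, and if not, find the first position where they differ;
\item decide whether $\xx$ is periodic, and if so, find its least period.
\end{enumerate}
\end{thm}

\begin{proof}
Both presentations have size $n$ for some $n$ linear in the length of the input.
Every word $\sigma^{n^2}(a)$ contains all letters and has length at least $2$.
Hence $|f\sigma^{(j+1)n^2}(a_0)|\geq2^j$.
By composing the programs for $f$ and $\sigma$, we construct a program for any prefix of $\xx$ of length at most $2^j$, in time polynomial in $j$ and the input.
The same holds for $\yy$.

For (i), compare the prefixes of length $2^{n^c}$ from Theorem~\ref{thm:FW}.
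If they differ, find the first difference by binary search.

For (ii), let $N$ be the bound of Theorem~\ref{thm:period}, and let $K$ be the constant of Lemma~\ref{lem:LR} for size $5n^3$.
By that lemma, a number $P\leq N$ is a period of $\xx$ if and only if $\xx_{[0,2KN)}$ occurs in $\xx$ at position $P$.
The least such $P$, if there is one, is found by one pattern search.
\end{proof}

The following example shows that the bounds cannot be smaller than exponential, even when all images have length at most $2$.

\begin{example}
For $m\geq1$, define a primitive morphism on $\{0,\dots,m\}$ by $i\mapsto0(i+1)$ for $i<m$ and $m\mapsto00$.
The letter at position $j$ of its fixed point is the $2$-adic valuation of $j+1$, reduced modulo $m+1$.
Let $\xx_m$ be the image of this fixed point under the coding that sends $m$ to $1$ and all other letters to $0$.

The first letter $1$ of $\xx_m$ is at position $2^m-1$.
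So $\xx_m$ and $\xx_{m+1}$ are distinct words with a common prefix of length $2^m-1$.

The word $\xx_m$ has no period $P$.
Indeed, for large $j$ the letter at position $2^j-1+P$ does not depend on $j$, while the letter at position $2^j-1$ does.
Yet $\xx_m$ shares a factor of length $2^m-1$ with the fixed point of $0\mapsto000$, and the dominant eigenvalues are $2$ and $3$.

Finally, if the rule $m\mapsto00$ is replaced by $m\mapsto0m$, the coded word is periodic with least period $2^m$.
\end{example}

\section{Comments and conclusions}

\begin{enumerate}[1.,leftmargin=*]
\item
We have not tried to optimize the constant $c$.
For a fixed number of letters and images of length at most $L$, Theorem~\ref{thm:FW} gives a bound which is quasi-polynomial in $L$.
In particular, it does not recover the linear bound of Fine and Wilf for periodic words.
We do not know whether a bound polynomial in $L$ holds.

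\item
Theorem~\ref{thm:cobham} concerns common factors, whereas Theorem~\ref{thm:FW} concerns common prefixes.
It is natural to ask whether a common factor of length $2^{n^c}$ forces the same set of factors when the eigenvalues are dependent.
We have not proved this.
Proposition~\ref{prop:weights} applies in that situation, but Lemma~\ref{lem:mahler} needs the two fixed points to be aligned at their first letters.
A positive answer would give a polynomial algorithm for equality of the associated subshifts, a problem which is decidable by the results of \cite{DL}.

\item
Primitivity enters mainly through the bound $H$ on the matrices $\Gamma(w)$ and through the simplicity of the dominant eigenvalue.
We do not know whether Theorem~\ref{thm:FW} remains true for arbitrary morphic words.
\end{enumerate}

\end{document}
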